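\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diam}{diam}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\gmetric}{{\mathcal G}}
\newcommand{\harm}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}


\begin{document}

\title{Bounding systoles by flow lines and level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the optimal inequality of Katz and Rudyak
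between the stable 1-systole, the codimension 1 systole modulo~$2$,
and the volume.  Both systoles are bounded by averaging: the first
over the flow lines of a harmonic 1-form, the second over the level
sets of another.  The comass norm and its duality with the stable norm
are not needed.  We also prove that the constant is optimal for every
first Betti number, without using minimizing hypersurfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A systolic inequality estimates the volume of a closed Riemannian
manifold from below by the sizes of its smallest nontrivial cycles,
with no assumption on curvature.  The subject goes back to C.~Loewner
and owes its present scope to M.~Gromov \cite{Gr1}; see \cite{SGT} for
a general account.  Few such inequalities are known with their best
constant.

One of them involves cycles of dimension~$1$ and codimension~$1$.  For
orientable manifolds and integer coefficients, it was found by
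J.~Hebda \cite{He} when the first Betti number is~$1$, and by
V.~Bangert and M.~Katz \cite{BK1, BK2} in general.  M.~Katz and
Y.~Rudyak \cite{KR} removed the orientability hypothesis by using
hypersurfaces modulo~$2$.  Their result, Theorem~\ref{main} below, is
the subject of this note.

\section{Motivation}

Theorem~\ref{main} is the geometric input to the proof in \cite{KR}
that the systolic and Lusternik-Schnirelmann categories of a closed
$3$-manifold are equal.  It makes two assertions: an inequality, and
its optimality.

The proof of the inequality in \cite{KR} handles four norms: the
stable norm, the comass, the $L^2$-norm, and the dual of the latter.
The 1-systole is reached indirectly, by comparing two norms in
cohomology and then dualizing.  This requires the duality of comass
and stable norm, which is quoted from H.~Federer's work on real flat
chains \cite{Fe2}.

We neither quote nor reprove that duality.  The flow of a harmonic
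1-form preserves volume, so its flow lines have a known average length
and a known average homology class.  The triangle inequality then
bounds the stable norm.  The whole argument takes place in a single
Euclidean space, and ends with the one line~\eqref{chain}.  The idea
of averaging flow lines in homology is S.~Schwartzman's \cite{Sc}.  The
estimate for level sets, Lemma~\ref{level}, is that of \cite{KR}, and
the reduction to Euclidean lattices is that of \cite{BK1}.

For optimality, \cite{KR} names the example $\T^b\times\RP^2$ but does
not compute its systoles.  There is something to prove here, even for
the flat torus alone.  A cycle modulo~$2$ may be non-orientable, so its
area cannot be bounded below by integrating a form.  The required bound
can be deduced from the recent sharp Buser inequality of M.~Lai and
G.~Sun \cite[Theorem~1.1]{LS}.  Their proof rests on the existence and
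regularity theory of isoperimetric hypersurfaces, which may be
singular, and on the Heintze-Karcher comparison.  We prove the case we
need by minimizing over functions instead.  The minimizer is smooth,
and the maximum principle does the rest.

Section~\ref{defs} contains the definitions and
Section~\ref{statement} the statement.  The inequality is proved in
Section~\ref{ineq}, and its optimality in Section~\ref{opt}.  Two
questions are raised in Section~\ref{new}.

Throughout, $(M,\gmetric)$ is a closed connected smooth Riemannian
$n$-manifold, orientable or not.  Integrals over~$M$ refer to the
Riemannian measure.  We use the metric to identify 1-forms with vector
fields, and write $\xi\cdot\eta$ and~$|\eta|$ for the pointwise inner
product and norm.

\section{Systoles of dimension and codimension 1}
\label{defs}

Cycles are singular Lipschitz cycles.  The volume of a cycle
modulo~$2$ is the sum of the volumes of its simplices.

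\begin{definition}
The systole $\sys_{n-1}(\gmetric;\Z_2)$ is the infimum of the volumes
of the cycles representing nonzero classes in $H_{n-1}(M;\Z_2)$.
\end{definition}

\begin{definition}
For $\alpha\in H_1(M;\Z)$, let $\ell(\alpha)$ be the infimum of the
lengths of integer cycles in~$\alpha$.  The stable norm of~$\alpha$ is
\[
\|\alpha\|=\lim_{m\to\infty}\ell(m\alpha)/m,
\]
and $\stsys_1(\gmetric)$ is the infimum of $\|\alpha\|$ over the
classes of infinite order.
\end{definition}

Being subadditive and homogeneous, $\|\cdot\|$ vanishes on torsion,
and extends by homogeneity and continuity to $H_1(M;\R)$, where it
retains both properties.  The only other fact we use about it is that
the stable norm of the class of a loop is at most the length of the
loop.

\section{Inequality of Katz and Rudyak}
\label{statement}

For a lattice~$L$ of full rank in a Euclidean space, write
$\lambda_1(L)$ for the length of a shortest nonzero vector.  The dual
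lattice~$L^*$ is the set of vectors having integer inner product with
every vector of~$L$.

\begin{definition}
The Berg\'e-Martinet constant $\gamma'_b$ is the supremum of
$\lambda_1(L)\lambda_1(L^*)$ over all Euclidean lattices of rank~$b$.
\end{definition}

The supremum is attained \cite{BM}, and the lattices attaining it are
said to be dual-critical.

\begin{theorem}[Katz and Rudyak \cite{KR}]
\label{main}
If~$M$ has first Betti number $b\geq1$, then
\begin{equation}
\label{KRineq}
\stsys_1(\gmetric)\,\sys_{n-1}(\gmetric;\Z_2)\leq\gamma'_b\vol_n(M)
\end{equation}
for every metric~$\gmetric$.  The constant is optimal for every~$b$.
Namely, if $\Lambda\subset\R^b$ is dual-critical, then equality holds
for the product of the flat torus $\T^b=\R^b/\Lambda$ with a
sufficiently small round~$\RP^2$.
\end{theorem}

\section{Proof of the inequality}
\label{ineq}

Let $\harm$ be the space of harmonic 1-forms, that is, closed 1-forms
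of zero divergence.  Give it the inner product
$\langle\xi,\eta\rangle=\int_M\xi\cdot\eta$, with norm~$|\cdot|_2$.
By the Hodge theorem, which does not require orientability, each class
in $H^1(M;\R)$ contains exactly one element of~$\harm$.

For a path~$c$ in~$M$, closed or not, define $h(c)\in\harm$ by
\[
\langle h(c),\eta\rangle=\int_c\eta\qquad\text{for all }\eta\in\harm .
\]
On cycles, the same formula identifies $H_1(M;\R)$ with~$\harm$, so we
may regard the stable norm as defined on~$\harm$.  The vectors $h(c)$
of loops form a lattice $L\subset\harm$ of rank~$b$, the image of
$H_1(M;\Z)$.  Its dual $L^*\subset\harm$ consists of the harmonic forms
with integer periods.

\begin{lemma}[Flow lines]
\label{flow}
Every $\theta\in\harm$ satisfies $\|\theta\|\leq\int_M|\theta|$.
\end{lemma}

\begin{proof}
Any path~$c$ can be completed to a loop by a path~$c'$ of length at
most $\diam M$, and the vectors $h(c')$ of such short paths form a
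bounded subset of~$\harm$.  Since $h(c)=h(cc')-h(c')$, we get
\begin{equation}
\label{open}
\|h(c)\|\leq\length(c)+C,
\end{equation}
with~$C$ independent of~$c$.

Let $c_x:[0,\tau]\to M$ be the flow line of~$\theta$ starting at~$x$.
As~$\theta$ has zero divergence, its flow preserves volume.  Thus
\[
\int_M\int_0^\tau f(c_x(t))\,dt\,dx=\tau\int_M f
\]
for every continuous function~$f$.  Taking first $f=|\theta|$, and then
$f=\theta\cdot\eta$ with $\eta\in\harm$ arbitrary, we find
\[
\int_M\length(c_x)\,dx=\tau\int_M|\theta|,
\qquad
\int_M h(c_x)\,dx=\tau\theta .
\]
By the triangle inequality and \eqref{open},
\[
\tau\|\theta\|\leq\int_M\|h(c_x)\|\,dx\leq\tau\int_M|\theta|+C\vol_n(M).
\]
Divide by~$\tau$ and let $\tau\to\infty$.
\end{proof}

\begin{lemma}[Level sets]
\label{level}
Every $\omega\in L^*\setminus2L^*$ satisfies
$\sys_{n-1}(\gmetric;\Z_2)\leq\int_M|\omega|$.
\end{lemma}

\begin{proof}
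The periods of~$\omega$ are integers, so $\omega=df$ for a smooth map
$f:M\to\R/\Z$.  Some loop has odd period.  Each regular fiber of~$f$
has odd intersection number with this loop, and so is nonzero in
$H_{n-1}(M;\Z_2)$.  Almost every fiber is regular by Sard's theorem,
and the mean volume of the fibers is $\int_M|\omega|$ by the coarea
formula.
\end{proof}

\begin{proof}[Proof of inequality \eqref{KRineq}]
Take shortest nonzero vectors $\theta\in L$ and $\omega\in L^*$.  Then
$\omega\notin2L^*$.  The two lemmas and the Cauchy-Schwarz inequality
give
\begin{equation}
\label{chain}
\stsys_1\,\sys_{n-1}\leq\int_M|\theta|\int_M|\omega|
\leq|\theta|_2\,|\omega|_2\vol_n(M)\leq\gamma'_b\vol_n(M),
\end{equation}
as required.
\end{proof}

\section{Proof of optimality}
\label{opt}

A nonzero class in $H_{n-1}(M;\Z_2)$ determines, by Poincar\'e duality,
a connected double cover $N\to M$.  A loop lifts to a loop exactly when
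its intersection number with the class is even.  Let
$\Delta=\operatorname{div}\nabla$, and let~$\mu$ be the least positive
eigenvalue of~$-\Delta$ on~$N$.

\begin{proposition}
\label{area}
If~$M$ has nonnegative Ricci curvature, then every cycle~$z$ in the
given class satisfies
\[
\pi\vol_{n-1}(z)\geq\sqrt\mu\,\vol_n(M).
\]
\end{proposition}

This is the consequence of \cite[Theorem~1.1]{LS} that we shall prove
directly.  We start from the gradient bound of L.~Modica \cite{Mo}, in
the Riemannian form found in \cite{FV}.  Its short proof is included.

\begin{lemma}
\label{modica}
Let~$N$ be closed and connected, with nonnegative Ricci curvature.  If
$F:\R\to[0,\infty)$ and $v:N\to\R$ are smooth and $2\Delta v=F'(v)$,
then $|\nabla v|^2\leq F(v)$.
\end{lemma}

\begin{proof}
Put $P=|\nabla v|^2-F(v)$.  Differentiation and Bochner's formula give
\[
\nabla P+F'(v)\nabla v=2\nabla^2v(\nabla v),
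\qquad
2\Delta P\geq4|\nabla^2v|^2-F'(v)^2 .
\]
Hence
\[
2|\nabla v|^2\Delta P
\geq|\nabla P+F'(v)\nabla v|^2-F'(v)^2|\nabla v|^2
\geq2F'(v)\,\nabla v\cdot\nabla P .
\]
Where $P>0$ we have $\nabla v\neq0$, so the strong maximum principle
applies there.  If $\max P>0$, the set where the maximum is attained is
therefore open, and~$P$ is a positive constant.  This is impossible at
a critical point of~$v$.
\end{proof}

Return to the double cover~$N$ of Proposition~\ref{area}.  A function
on~$N$ is \emph{odd} if the deck transformation reverses its sign.  Fix
$a>1$.  Multiplying $a^2-s^2$ by a cutoff, choose a smooth even
function~$U$ with
\[
\max(1-s^2,0)\leq U(s)\leq\max(a^2-s^2,0),
\]
and consider the energy of Allen-Cahn type
\[
E_k(u)=\int_N\Big(\frac1k|\nabla u|^2+k\,U(u)\Big).
\]

\begin{lemma}
\label{energy}
We have $E_k(u)\geq\sqrt\mu\,\vol_n(N)$ for all $k\geq\sqrt\mu$ and all
odd $u\in W^{1,2}(N)$.
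\end{lemma}

\begin{proof}
Odd functions have mean zero, so $\int_N|\nabla u|^2\geq\mu\int_Nu^2$.
Since $u^2+U(u)\geq1$, this settles the case $k=\sqrt\mu$.

Now fix $\delta>0$, and minimize $E_k(u)+\delta k$ jointly over odd~$u$
and $k\geq\sqrt\mu$.  Along a minimizing sequence~$k$ is bounded, and
hence~$u$ is bounded in~$W^{1,2}$.  By Rellich's theorem and weak lower
semicontinuity, there is a minimizing pair $(v,\kappa)$.  The equation
\[
2\Delta v=\kappa^2U'(v)
\]
holds weakly against odd test functions by minimality, and against even
ones because both sides are odd.  As~$U'$ is smooth and bounded,
$v$ is smooth by elliptic regularity.  Lemma~\ref{modica} with
$F=\kappa^2U$ yields
\[
\frac{\partial}{\partial k}\Big|_{k=\kappa}\big(E_k(v)+\delta k\big)
=\int_N\Big(U(v)-\frac{|\nabla v|^2}{\kappa^2}\Big)+\delta>0 .
\]
So~$\kappa$ must be the left endpoint~$\sqrt\mu$.  By the case already
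settled, every admissible pair $(u,k)$ satisfies
\[
E_k(u)+\delta k\geq E_{\sqrt\mu}(v)\geq\sqrt\mu\,\vol_n(N).
\]
Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{area}$]
Put $A=\vol_{n-1}(z)$.  Let $\Sigma\subset M$ be the union of the
images of the simplices of~$z$, and let~$\rho$ be the distance
to~$\Sigma$.  Then
\begin{equation}
\label{tube}
\vol_n\{\rho\leq r\}\leq(2A+o(1))\,r\qquad\text{as }r\to0 .
\end{equation}
Indeed, for a Lipschitz image in~$\R^n$ of a compact subset
of~$\R^{n-1}$, the $(n-1)$-dimensional Minkowski content equals the
Hausdorff measure \cite[3.2.39]{Fe1}.  To obtain \eqref{tube},
subdivide~$z$ so that each simplex lies in a chart with bilipschitz
constant as close to~$1$ as desired, and sum over the simplices.

Loops avoiding~$\Sigma$ lift to loops, so the cover is trivial over
$M\setminus\Sigma$.  Choose an odd locally constant function
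$\sigma=\pm1$ on the preimage of $M\setminus\Sigma$.  For
$k\geq\sqrt\mu$, put $\psi=\min(k\rho,\pi/2)$, and define on~$N$
\[
u=a\,\sigma\sin\psi,
\]
with $u=0$ over~$\Sigma$.  This function is odd and Lipschitz.  It
satisfies $U(u)\leq a^2\cos^2\psi$, and $|\nabla u|\leq ak\cos\psi$
almost everywhere.  Apply Lemma~\ref{energy} and divide by the number
of sheets.  Writing $\cos^2\psi=\int_\psi^{\pi/2}\sin2s\,ds$ and using
\eqref{tube}, we obtain, as $k\to\infty$,
\[
\begin{aligned}
\sqrt\mu\,\vol_n(M)&\leq2a^2k\int_M\cos^2\psi\\
&=2a^2k\int_0^{\pi/2}\vol_n\{\rho\leq s/k\}\,\sin2s\,ds\\
&\leq2a^2(2A+o(1))\int_0^{\pi/2}s\sin2s\,ds=\pi a^2A+o(1).
\end{aligned}
\]
Since $a>1$ was arbitrary, the proposition follows.
\end{proof}

\begin{remark}
The test function~$u$ is the usual transition layer of Modica and
Mortola \cite{MM}.  For an earlier use of the Allen-Cahn energy of odd
functions, that is, of sections of a real line bundle, to treat
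unoriented hypersurfaces, see \cite{GL}.
\end{remark}

\begin{proof}[End of proof of Theorem~$\ref{main}$]
Let~$\Lambda$ be dual-critical and let $M=\R^b/\Lambda\times\RP^2$, so
that $b_1(M)=b$.  Take~$\RP^2$ to be the quotient of a round
sphere~$S^2$ whose radius~$R$ satisfies
$2/R^2\geq\pi^2\lambda_1(\Lambda^*)^2$.

Every subgroup of index~$2$ in $\pi_1(M)=\Lambda\times\Z_2$
contains~$2\Lambda$.  Hence every connected double cover~$N$ of~$M$ is
in turn covered by $\R^b/2\Lambda\times S^2$, whose least positive
eigenvalue is
\[
\min\big\{4\pi^2\lambda_1(\tfrac12\Lambda^*)^2,\;2/R^2\big\}
=\pi^2\lambda_1(\Lambda^*)^2 .
\]
Eigenfunctions lift to covers, so $\sqrt\mu\geq\pi\lambda_1(\Lambda^*)$
for every such~$N$.  By Proposition~\ref{area},
\[
\sys_{n-1}(\gmetric;\Z_2)\geq\lambda_1(\Lambda^*)\vol_n(M).
\]
The projection to the torus does not increase length, and is an
isomorphism on first homology modulo torsion.  Thus
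$\stsys_1(\gmetric)\geq\lambda_1(\Lambda)$.  Since
$\lambda_1(\Lambda)\lambda_1(\Lambda^*)=\gamma'_b$, equality holds in
\eqref{KRineq}.
\end{proof}

Omitting the factor~$\RP^2$, the same argument gives equality for the
dual-critical torus itself.

\section{Further directions}
\label{new}

\begin{question}
Which metrics give equality in \eqref{KRineq}?  With integer
coefficients, equality is governed by Riemannian submersions with
minimal fibers onto dual-critical tori \cite{BK2}.  Modulo~$2$, some
further condition is needed: in the example above, the cycle
$\T^b\times\RP^1$ has volume $\vol_n(M)/(2R)$, so equality fails for
large~$R$.
\end{question}

\begin{question}
Double covers are special to codimension~$1$.  Is there a substitute
for Lemma~\ref{energy} which computes the $\Z_2$-systoles of flat tori
in higher codimension?
\end{question}

\end{document}
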